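\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bH}{\mathbf{H}}
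\newcommand{\aquot}{/\!/}

\begin{document}

\begin{abstract}
We prove a Manin--Mumford theorem for the roots of integer polynomials with bounded coefficients and arbitrary degree. The Zariski closure of any set of tuples of such roots is a finite union of products of a point with the closure of a torsion coset. This answers a question of Bary-Soroker and Kadets. If the bound on a coefficient may depend on its distance from the leading one, then the theorem holds exactly when the bounds grow subexponentially.

We also count the exceptional points. For coefficients bounded by $H$, a subvariety of a torus contains at most $\exp(C(\log H)^2)$ such tuples outside its positive-dimensional cosets. This estimate is uniform in families, and it is optimal up to the value of $C$.
\end{abstract}

\title[Manin--Mumford for polynomials with bounded coefficients]
{On the Manin--Mumford property for roots of polynomials with bounded coefficients}
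\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

All varieties in this article are complex, and subvarieties are closed but may be reducible. Topological terms refer to the Zariski topology. A \emph{coset} in $\Gm^n$ is a translate of a subtorus, and a \emph{torsion coset} is a translate of a subtorus by a point of finite order.

Let $\cS$ be an infinite set of algebraic numbers. The Manin--Mumford problem for $\cS$ is to determine the subvarieties of $\Aff^n$ in which the points of $\cS^n$ are dense. For the roots of unity it was solved by Ihara, Serre and Tate in the case of plane curves, and by Laurent in general:

\begin{theorem}[{\cite{Laurent}}]
\label{Thm.Laurent}
The closure of any set of torsion points of $\Gm^n$ is a finite union of torsion cosets.
\end{theorem}

Bary-Soroker and Kadets \cite{BK} recently studied the problem for other sets $\cS$. They solved it when the elements of $\cS$ have growing degree, alternating or symmetric Galois groups, and almost disjoint splitting fields. Their criterion applies to the roots of several classical sequences of polynomials, among them the Laguerre polynomials, a case that they attribute to Binyamini, Kiro and Pila. It also applies almost surely to a sequence of random monic polynomials, one of each degree, with coefficients in a fixed and sufficiently long interval.

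They then ask what happens if one takes \emph{all} such polynomials. For $H \geq 1$, let $\cS_H$ be the set of roots of all monic polynomials in $\ZZ[x]$ whose coefficients have absolute value at most $H$. This set contains the roots of unity, so torsion cosets have to appear in the answer. We call a subvariety of $\Aff^n$ \emph{special} for $\cS$ if, after a permutation of the coordinates, it has the form
\[
	\{s\} \times \overline{B}, \qquad s \in \cS^{r}, \quad B \subseteq \Gm^{n-r} \ \text{a torsion coset}, \quad 0 \leq r \leq n,
\]
where the closure is taken in $\Aff^{n-r}$. We call $\cS$ \emph{torsion-special} if, for every $n$, the closure of every subset of $\cS^n$ is a finite union of special subvarieties. The question in \cite[\S1]{BK} is whether $\cS_H$ is torsion-special.

The definition in \cite{BK} admits every variety given by equations $x_i = s$ with $s \in \cS$ and $x_1^{a_1} \cdots x_n^{a_n} = \zeta$ with $\zeta$ a root of unity. Our special subvarieties are of this kind, so a positive answer in our sense is also a positive answer in theirs.

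The Galois-theoretic criterion does not apply to $\cS_H$. Moreover, the two obvious properties of $\cS_H$, that it is bounded and has finitely many elements of each degree, are not sufficient:

\begin{example}
\label{Exa.Introduction}
Let $\mathcal{T}$ be the set of algebraic integers all of whose conjugates have absolute value less than $2$. It contains $\cS_1$ and has finitely many elements of each degree. If $\zeta$ is a root of unity of odd order, then $(\zeta, 1-\zeta) \in \mathcal{T}^2$. These points are dense in the line $x + y = 1$, so $\mathcal{T}$ is not torsion-special.
\end{example}

Our first main result answers the question. The polynomials need not be monic: let $\cR_H \supseteq \cS_H$ be the set of roots of all non-zero polynomials in $\ZZ[x]$ whose coefficients have absolute value at most $H$.

\begin{maintheorem}[see Theorem~\ref{Thm.MM}]
\label{Main.A}
For every $H \geq 1$, the sets $\cS_H$ and $\cR_H$ are torsion-special.
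\end{maintheorem}

One can say exactly how far the bound on the coefficients may be relaxed. For a sequence $\bH = (H_0, H_1, \ldots)$ of real numbers $H_j \geq 1$, let $\cS(\bH)$ be the set of roots of all polynomials
\begin{equation}
	\label{Eq.f}
	a_0 x^m + a_1 x^{m-1} + \cdots + a_m \in \ZZ[x], \qquad m \geq 1, \quad a_0 \neq 0, \quad |a_j| \leq H_j .
\end{equation}
Thus $\cS_H = \cS(1, H, H, \ldots)$ and $\cR_H = \cS(H, H, H, \ldots)$.

\begin{maintheorem}[see Theorem~\ref{Thm.MM}]
\label{Main.B}
The set $\cS(\bH)$ is torsion-special if and only if $H_j^{1/j} \to 1$ as $j \to \infty$.
\end{maintheorem}

The proof is a reduction to the Bogomolov conjecture for tori, which is a theorem of Zhang \cite{Zhang}. We show that the Weil height tends to zero on $\cS(\bH)$. If $\alpha \in \cR_H$ has degree $d$ and is a root of a polynomial of degree $m$ with coefficients bounded by $H$, then Landau's inequality bounds its Mahler measure by $H \sqrt{m+1}$. This is of no use when $m$ is exponentially large in $d$. Applying Jensen's formula on a circle whose radius depends on $d$ removes the dependence on $m$:
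\begin{equation}
	\label{Eq.Key}
	M(\alpha) \leq H \sqrt{e(d+1)} \qquad \text{for all $\alpha \in \cR_H$ of degree $d$},
\end{equation}
see Proposition~\ref{Prop.Jensen}. This step is elementary. Jensen's formula is a familiar tool for counting the zeros of such polynomials in a smaller disc, as in the work of Odlyzko and Poonen \cite{OP} and of Beaucoup, Borwein, Boyd and Pinner \cite{BBBP}. The observation made here is that it controls the height of each irreducible factor well enough for Zhang's theorem to apply.

\smallskip

We then turn to quantitative statements. For a subvariety $V \subseteq \Gm^n$, let $V^\circ$ be the complement in $V$ of the union of all positive-dimensional cosets contained in $V$. If $V$ is an irreducible curve and not a coset, then $V^\circ = V$.

\begin{maintheorem}[see Theorem~\ref{Thm.Count}]
\label{Main.C}
Let $V \subseteq \Gm^n$ be the zero set of complex polynomials of degree at most $\delta$. Then
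\[
	\# (V^\circ \cap \cR_H^n) \leq \exp\big(C (\log H)^2\big) \qquad \text{for all $H \geq 3$},
\]
where $C$ depends only on $n$ and $\delta$. If $V$ is defined over $\Qbar$ and $V^\circ$ is infinite, then there is $c = c(V) > 0$ such that the left-hand side is at least $\exp(c (\log H)^2)$ for all large $H$.
\end{maintheorem}

The number of special subvarieties needed to cover all of $V \cap \cR_H^n$ is also at most quasi-polynomial in $H$, see Theorem~\ref{Thm.Number_of_special}. In the last section we prove a version of Mordell--Lang type, and we give applications to $\beta$-expansions and to conjugacy classes in reductive groups.

\section{Preliminaries}

\subsection{Heights}

\begin{notation}
Let $\alpha \in \Qbar$ have degree $d$, conjugates $\alpha_1, \ldots, \alpha_d$, and primitive minimal polynomial in $\ZZ[x]$ with leading coefficient $b > 0$. Its Mahler measure and its height are
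\[
	M(\alpha) = b \prod_{i=1}^d \max\{1, |\alpha_i|\} \qquad \text{and} \qquad h(\alpha) = \frac{\log M(\alpha)}{d} .
\]
For $x \in \Gm^n(\Qbar)$ we put $h(x) = h(x_1) + \cdots + h(x_n)$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients.
\end{notation}

We use the following standard facts, see \cite[Ch.~1]{BG}. The height is invariant under Galois conjugation. For $\alpha, \beta \neq 0$ and $a \in \ZZ$ we have $h(\alpha\beta) \leq h(\alpha) + h(\beta)$ and $h(\alpha^a) = |a| h(\alpha)$. The length of the minimal polynomial of $\alpha$ is at least $M(\alpha)$, and each of its coefficients has absolute value at most $2^d M(\alpha)$. Hence, for $D, M \geq 1$,
\begin{equation}
	\label{Eq.Northcott}
	\#\{\alpha \in \Qbar : \deg \alpha \leq D, \ M(\alpha) \leq M\} \leq D \, (2^{D+1} M + 1)^{D+1} .
\end{equation}

We also need a weak form of Dobrowolski's theorem.

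\begin{theorem}[{\cite{Dobrowolski}}]
\label{Thm.Dobrowolski}
There is an absolute constant $c_0 > 0$ such that every non-zero algebraic number of degree at most $d$ and height less than $c_0/d^2$ is a root of unity.
\end{theorem}

\subsection{Cosets and small points in tori}

\begin{notation}
Let $K$ be a subfield of $\CC$. A subvariety of $\Aff^n$ or $\Gm^n$ is \emph{defined in degree $\delta$ over $K$} if it is the zero set of polynomials of total degree at most $\delta$ with coefficients in $K$. Both $\Aff^0$ and $\Gm^0$ are a point.
\end{notation}

The following uniform version of Zhang's theorem is due to Bombieri and Zannier \cite{BZ} and to W.~M.~Schmidt \cite{Schmidt}; see also \cite[\S4.2]{BG}.

\begin{theorem}
\label{Thm.Bogomolov}
For all $n$ and $\delta$ there are $\varepsilon \in (0,1]$ and $N \geq 1$ with the following property. If $r \leq n$ and $V \subseteq \Gm^r$ is defined in degree $\delta$ over $\Qbar$, then $V^\circ$ contains at most $N$ algebraic points of height less than $\varepsilon$.
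\end{theorem}

We will use it mainly through the next proposition. The deduction is standard and follows \cite{BZ}. We include it because we need the dependence on the field.

\begin{prop}
\label{Prop.Small_points}
For all $n$ and $\delta$ there are $c_1 \in (0,1]$ and $N_1 \geq 1$ with the following property. Let $V \subseteq \Gm^n$ be defined in degree $\delta$ over a number field $K$ of degree $k$. Then the algebraic points of $V$ of height less than $c_1/k^2$ are covered by at most $N_1$ torsion cosets contained in $V$.
\end{prop}

The proof rests on the following description of the cosets in $V$.

\begin{lemma}
\label{Lem.Cosets}
For all $n$ and $\delta$ there are an integer $\delta'$ and a finite set $\Phi$ of surjective homomorphisms $\varphi \colon \Gm^n \to \Gm^{r(\varphi)}$ with connected kernels, such that the following holds. Let $V \subseteq \Gm^n$ be defined in degree $\delta$ over a field $K$, and put
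\[
	V_\varphi = \{ y \in \Gm^{r(\varphi)} : \varphi^{-1}(y) \subseteq V \} .
\]
\begin{enumerate}[leftmargin=*]
	\item \label{Lem.Cosets1} Each $V_\varphi$ is defined in degree $\delta'$ over $K$.
	\item \label{Lem.Cosets2} For every $x \in V$ there is $\varphi \in \Phi$ with $\varphi(x) \in (V_\varphi)^\circ$.
	\item \label{Lem.Cosets3} The set $V \setminus V^\circ$ is closed and defined over $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E \subseteq \ZZ^n$ be the set of exponents of the monomials of degree at most $\delta$. Consider the identity components $T$ of the subgroups of $\Gm^n$ given by some of the equations $t^{a-b} = 1$ with $a, b \in E$. There are finitely many of them. For each one, fix an automorphism $\psi$ of $\Gm^n$ with $\psi(T) = \{1\}^r \times \Gm^{n-r}$, and let $\varphi$ consist of the first $r$ coordinates of $\psi$. Then $\ker \varphi = T$. Let $\Phi$ be the set of these $\varphi$.

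\eqref{Lem.Cosets1}: After clearing monomial denominators, $\psi(V)$ is defined over $K$ by polynomials whose degrees are bounded in terms of $\delta$ and $\psi$. View them as polynomials in the last $n-r$ variables. Their coefficients define $V_\varphi$.

\eqref{Lem.Cosets2}: Let $xT \subseteq V$ be a coset through $x$ of maximal dimension. Partition $E$ according to the restriction of the character $t \mapsto t^a$ to $T$. Distinct characters are linearly independent. So a polynomial $\sum_{a \in E} F_a X^a$ vanishes on $xT$ if and only if $\sum_{a \in P} F_a x^a = 0$ for every part $P$.

Let $T' \supseteq T$ be the identity component of the subgroup given by all equations $t^{a-b} = 1$ with $a$ and $b$ in the same part. It induces the same partition of $E$ as $T$, and hence $xT' \subseteq V$. By maximality $T = T'$, so $T = \ker \varphi$ for some $\varphi \in \Phi$, and $\varphi(x) \in V_\varphi$. The preimage of a positive-dimensional coset in $V_\varphi$ through $\varphi(x)$ would be a coset in $V$ through $x$ of dimension larger than $\dim T$. Thus $\varphi(x) \in (V_\varphi)^\circ$.

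\eqref{Lem.Cosets3}: By the proof of \eqref{Lem.Cosets2}, the set $V \setminus V^\circ$ is the union of the $\varphi^{-1}(V_\varphi)$ with $\varphi \in \Phi$ and $r(\varphi) < n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop.Small_points}]
Take $\Phi$ and $\delta'$ from Lemma~\ref{Lem.Cosets}, and take $\varepsilon$ and $N$ from Theorem~\ref{Thm.Bogomolov} for $n$ and $\delta'$. Choose $C_1 \geq 1$ such that $h(\varphi(x)) \leq C_1 h(x)$ for all $\varphi \in \Phi$ and all algebraic $x$. Put
\[
	c_1 = C_1^{-1} \min\{\varepsilon, \, c_0/N^2\} \qquad \text{and} \qquad N_1 = N \cdot \#\Phi .
\]
Let $Y_\varphi$ be the set of algebraic points of $(V_\varphi)^\circ$ of height less than $\varepsilon$. It has at most $N$ elements and is stable under $\Gal(\Qbar/K)$. Hence the coordinates of its points have degree at most $Nk$.

Let $x \in V$ be algebraic with $h(x) < c_1/k^2$, and choose $\varphi$ such that $y = \varphi(x)$ lies in $(V_\varphi)^\circ$. Then $y \in Y_\varphi$ and $h(y) < c_0/(Nk)^2$. By Theorem~\ref{Thm.Dobrowolski}, the point $y$ has finite order. So $\varphi^{-1}(y)$ is a torsion coset that contains $x$ and lies in $V$. There are at most $N_1$ pairs $(\varphi, y)$.
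\end{proof}

\begin{remark}
\label{Rem.Descent}
Let $V$ be defined in degree $\delta$ over $\CC$. Expand each defining polynomial in a basis of $\CC$ over $\Qbar$. The components are polynomials over $\Qbar$ of degree at most $\delta$. Their zero set $V'$ is contained in $V$, has the same algebraic points as $V$, and is defined in degree $\delta$ over a number field. If $V \subseteq \Gm^n$, then every algebraic point of $V^\circ$ lies in $(V')^\circ$.
\end{remark}

\section{Heights of roots of polynomials with bounded coefficients}

In this section we prove \eqref{Eq.Key} and its analogue for $\cS(\bH)$.

\begin{prop}
\label{Prop.Jensen}
Let $\alpha \in \cS(\bH)$ have degree $d$. Then for every $0 < \rho < 1$,
\begin{equation}
	\label{Eq.Jensen}
	\rho^{d} M(\alpha) \leq \Big( \sum_{j \geq 0} H_j^2 \rho^{2j} \Big)^{1/2} .
\end{equation}
In particular, $M(\alpha) \leq H \sqrt{e(d+1)}$ if $\alpha \in \cR_H$.
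\end{prop}

\begin{proof}
Let $f = a_0 \prod_{i=1}^m (x - \beta_i)$ be a polynomial as in \eqref{Eq.f} with $f(\alpha) = 0$, and let
\[
	f^*(z) = \sum_{j=0}^m a_j z^j = a_0 \prod_{i=1}^m (1 - \beta_i z) .
\]
Jensen's formula, the concavity of the logarithm and Parseval's identity give
\[
	|a_0| \prod_{i=1}^m \max\{1, \rho |\beta_i|\}
	= \exp \int_0^1 \log |f^*(\rho e^{2\pi i \theta})| \, d\theta
	\leq \Big( \sum_{j=0}^m a_j^2 \rho^{2j} \Big)^{1/2} .
\]
The conjugates $\alpha_1, \ldots, \alpha_d$ of $\alpha$ occur among the $\beta_i$. By Gauss's lemma, the leading coefficient $b$ of the minimal polynomial of $\alpha$ divides $a_0$. Every factor on the left is at least $1$, so the left-hand side is at least
\[
	b \prod_{i=1}^d \max\{1, \rho |\alpha_i|\} \geq \rho^d M(\alpha) .
\]
This proves \eqref{Eq.Jensen}. For the last claim take $\rho^2 = d/(d+1)$. Then $\sum_j \rho^{2j} = d+1$ and $\rho^{-d} = (1 + 1/d)^{d/2} \leq \sqrt{e}$.
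\end{proof}

\begin{corollary}
\label{Cor.Small_height}
Let $0 < \varepsilon \leq 1$.
\begin{enumerate}[leftmargin=*]
	\item \label{Cor.Small_height1} If $H_j^{1/j} \to 1$, then only finitely many $\alpha \in \cS(\bH)$ satisfy $h(\alpha) \geq \varepsilon$.
	\item \label{Cor.Small_height2} Let $H \geq 3$ and $D = \varepsilon^{-1} \log(2H^2/\varepsilon)$. Then at most $e^{4D^2}$ elements $\alpha \in \cR_H$ satisfy $h(\alpha) \geq \varepsilon$, and they all have degree at most $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
\eqref{Cor.Small_height1}: Take $\rho = e^{-\varepsilon/2}$. By assumption $A = \sum_j H_j^2 \rho^{2j}$ is finite. If $\alpha$ has degree $d$ and $h(\alpha) \geq \varepsilon$, then $\rho^{-2d} = e^{\varepsilon d} \leq M(\alpha)$. Squaring \eqref{Eq.Jensen} gives $M(\alpha)^2 \leq \rho^{-2d} A \leq M(\alpha) A$. Therefore
\[
	M(\alpha) \leq A \qquad \text{and} \qquad d \leq \varepsilon^{-1} \log A ,
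\]
and the claim follows from \eqref{Eq.Northcott}.

\eqref{Cor.Small_height2}: Here $A = H^2/(1 - e^{-\varepsilon}) \leq 2H^2/\varepsilon = e^{\varepsilon D}$. So $d \leq D$ and $M(\alpha) \leq e^D$. Since $D \geq 2$, the bound in \eqref{Eq.Northcott} is at most $D \, (3 \cdot (2e)^D)^{D+1} \leq e^{4D^2}$.
\end{proof}

On the line of Example~\ref{Exa.Introduction} these estimates are completely explicit.

\begin{example}
Zagier \cite{Zagier} proved that $h(\alpha) + h(1-\alpha) \geq \frac12 \log \frac{1+\sqrt5}{2} > 0.2406$ unless $\alpha$ is $0$, $1$ or a primitive sixth root of unity. Suppose that $\alpha$ and $1 - \alpha$ both lie in $\cS_1$ and have degree $d \geq 3$. Then Proposition~\ref{Prop.Jensen} gives $0.2406 \, d \leq 1 + \log(d+1)$, and hence $d \leq 15$.
\end{example}

\section{Manin--Mumford theorem for roots of polynomials}

The next theorem contains Theorems~\ref{Main.A} and~\ref{Main.B}.

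\begin{theorem}
\label{Thm.MM}
Let $\bH = (H_j)_{j \geq 0}$ be a sequence of real numbers $H_j \geq 1$, and let $\cS = \cS(\bH)$. The following are equivalent.
\begin{enumerate}[leftmargin=*]
	\item \label{Thm.MM1} $H_j^{1/j} \to 1$ as $j \to \infty$.
	\item \label{Thm.MM2} For every $n$ and every subvariety $V \subseteq \Aff^n$, the set $V \cap \cS^n$ is covered by finitely many special subvarieties contained in $V$.
	\item \label{Thm.MM3} $\cS$ is torsion-special.
\end{enumerate}
\end{theorem}

Note that $\cS$ contains $0$ and all roots of unity. In particular, the points of $\cS^n$ are dense in every special subvariety, so none of these can be omitted from the statement.

The necessity of condition \eqref{Thm.MM1} comes from the following construction.

\begin{lemma}
\label{Lem.Counterexample}
If $\limsup H_j^{1/j} > 1$, then there is $n \geq 2$ such that the points of $\cS(\bH)^n$ are dense in the hypersurface
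\[
	Z = \{ x \in \Aff^n : x_1 x_2 \cdots x_n = 2 \} .
\]
\end{lemma}

\begin{proof}
Choose $n \geq 2$ with $2^{1/n} < \limsup H_j^{1/j}$. Then $H_m \geq 2^{\lceil m/n \rceil}$ for infinitely many $m$. For such an $m$, write $m = e_1 + \cdots + e_n$ with integers $0 \leq e_i \leq \lceil m/n \rceil$. Let $A_i$ be the set of roots of $x^m - 2^{e_i}$. It has $m$ elements and is contained in $\cS(\bH)$.

If $x_i \in A_i$ for all $i < n$, then $x_n = 2/(x_1 \cdots x_{n-1})$ satisfies $x_n^m = 2^{e_n}$, so $x_n \in A_n$. Thus the isomorphism $Z \to \Gm^{n-1}$ that forgets the last coordinate maps $Z \cap \cS(\bH)^n$ onto a set containing $A_1 \times \cdots \times A_{n-1}$. No non-zero polynomial of degree less than $m$ vanishes on this product, and $m$ can be arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.MM}]
\eqref{Thm.MM1}$\Rightarrow$\eqref{Thm.MM2}: We use induction on $n$, the case $n = 0$ being trivial. By Remark~\ref{Rem.Descent} we may assume that $V$ is defined in some degree $\delta$ over a number field $K$ of degree $k$. Take $c_1$ and $N_1$ from Proposition~\ref{Prop.Small_points}, and put
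\begin{equation}
	\label{Eq.Sigma}
	\varepsilon = \frac{c_1}{nk^2}, \qquad \Sigma = \{0\} \cup \{ s \in \cS : h(s) \geq \varepsilon \} .
\end{equation}
The set $\Sigma \subseteq \cS$ is finite by Corollary~\ref{Cor.Small_height}\eqref{Cor.Small_height1}.

A point of $V \cap \cS^n$ with no coordinate in $\Sigma$ lies in $\Gm^n$ and has height less than $c_1/k^2$. By Proposition~\ref{Prop.Small_points}, these points are covered by at most $N_1$ torsion cosets in $V \cap \Gm^n$. The closures of these cosets are special and lie in $V$.

Every other point lies in one of the finitely many slices
\[
	V_{i,s} = V \cap \{x_i = s\}, \qquad 1 \leq i \leq n, \quad s \in \Sigma .
\]
We regard $V_{i,s}$ as a subvariety of $\Aff^{n-1}$, defined in degree $\delta$ over $K(s)$. By induction, its points with coordinates in $\cS$ are covered by finitely many special subvarieties of $\Aff^{n-1}$ contained in it. Inserting $s$ as the $i$-th coordinate turns these into special subvarieties of $\Aff^n$ contained in $V$.

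\eqref{Thm.MM2}$\Rightarrow$\eqref{Thm.MM3}: Let $X \subseteq \cS^n$ and apply \eqref{Thm.MM2} to $V = \overline{X}$. The resulting finite union is closed and lies between $X$ and $\overline{X}$, so it equals $\overline{X}$.

\eqref{Thm.MM3}$\Rightarrow$\eqref{Thm.MM1}: If \eqref{Thm.MM1} fails, then $\limsup H_j^{1/j} > 1$. The hypersurface $Z$ of Lemma~\ref{Lem.Counterexample} is irreducible, so by \eqref{Thm.MM3} it would be special. However, no coordinate is constant on $Z$. The only Laurent monomials that are constant on $Z$ are the powers $(x_1 \cdots x_n)^a$, and their value $2^a$ is a root of unity only for $a = 0$. So $Z$ is not special, either in our sense or in the sense of \cite{BK}.
\end{proof}

\section{Counting points and special subvarieties}

\begin{notation}
In this section $H \geq 3$, and special subvarieties are taken with respect to $\cR_H$. Since $\cR_H$ increases with $H$, the restriction on $H$ is harmless for counting points.
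\end{notation}

\subsection{Points outside the positive-dimensional cosets}

\begin{theorem}
\label{Thm.Count}
Let $V \subseteq \Gm^n$ be defined in degree $\delta$ over $\CC$.
\begin{enumerate}[leftmargin=*]
	\item \label{Thm.Count1} We have $\#(V^\circ \cap \cR_H^n) \leq \exp(C (\log H)^2)$, where $C$ depends only on $n$ and $\delta$.
	\item \label{Thm.Count2} If $V$ is defined over $\Qbar$ and $V^\circ$ is infinite, then there is $c > 0$ such that $\#(V^\circ \cap \cR_H^n) \geq \exp(c (\log H)^2)$ for all large $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{Thm.Count1}: By Remark~\ref{Rem.Descent} we may assume that $V$ is defined in degree $\delta$ over $\Qbar$. Take $\varepsilon$ and $N$ from Theorem~\ref{Thm.Bogomolov}, and let $\Sigma$ be the set of elements of $\cR_H$ of height at least $\varepsilon/n$. By Corollary~\ref{Cor.Small_height}\eqref{Cor.Small_height2} we have $\#\Sigma \leq \exp(C' (\log H)^2)$ with $C' = C'(n, \delta)$.

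Given $x \in V^\circ \cap \cR_H^n$, record the set $I = \{ i : x_i \in \Sigma \}$ and the values $(x_i)_{i \in I}$. There are at most $(1 + \#\Sigma)^n$ possible records. Fixing the recorded coordinates gives a slice $W \subseteq \Gm^{n - \#I}$ of $V$, which is defined in degree $\delta$ over $\Qbar$. The remaining coordinates of $x$ form a point of $W$ of height less than $\varepsilon$. This point lies in $W^\circ$, because a coset in $W$ gives a coset of the same dimension in $V$. So each record comes from at most $N$ points, and
\[
	\#(V^\circ \cap \cR_H^n) \leq N (1 + \#\Sigma)^n .
\]

\eqref{Thm.Count2}: By Lemma~\ref{Lem.Cosets}\eqref{Lem.Cosets3}, the set $V^\circ$ is locally closed and defined over $\Qbar$. Being infinite, it contains an irreducible locally closed curve $Z$ defined over $\Qbar$. We may assume that $x_1$ is non-constant on $Z$. The field $\Qbar(Z)$ has transcendence degree one over $\QQ$. So for each $1 \leq i \leq n$ there is a non-zero $F_i \in \ZZ[X, Y]$ with $F_i(x_1, x_i) = 0$ on $Z$. Let $L \geq 2$ bound the lengths of the $F_i$, let $q \geq 1$ bound their degrees in $X$, and put
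\[
	d = \left\lfloor \frac{\log H}{\log (8^q L)} \right\rfloor .
\]

Consider the $2^{d(d-1)}$ polynomials
\[
	g = X^d + 2b_1 X^{d-1} + \cdots + 2b_{d-1} X + 2, \qquad b_j \in \ZZ, \quad 0 \leq b_j < 2^d .
\]
They are irreducible by Eisenstein's criterion. A root $\alpha$ of $g$ satisfies $M(\alpha) \leq (d+1) 2^{d+1} \leq 8^d$. Only finitely many complex numbers $\beta$ lie outside $x_1(Z)$ or make some $F_i(\beta, Y)$ the zero polynomial. If $H$ is large, then none of them is algebraic of degree $d$.

Hence there is a point $z \in Z$ with $z_1 = \alpha$, and its coordinate $z_i$ is a root of the non-zero polynomial
\[
	R_i(Y) = \prod_{g(\beta) = 0} F_i(\beta, Y) .
\]
Since $g$ is monic, $R_i$ has integer coefficients. Its length is at most
\[
	\prod_{g(\beta) = 0} L \max\{1, |\beta|\}^q = L^d M(\alpha)^q \leq (8^q L)^d \leq H .
\]
Thus $z \in V^\circ \cap \cR_H^n$. Different polynomials $g$ give different points, so there are at least $2^{d(d-1)}$ of them.
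\end{proof}

\begin{remark}
For the line $x + y = 1$ one can take $F_1 = Y - X$ and $F_2 = Y + X - 1$. Then $R_1$ and $R_2$ are monic. So the order of magnitude in Theorem~\ref{Thm.Count}\eqref{Thm.Count1} cannot be improved for $\cS_H$ either.
\end{remark}

\subsection{The number of special subvarieties}

\begin{theorem}
\label{Thm.Number_of_special}
Let $V \subseteq \Aff^n$ be defined in degree $\delta$ over a number field of degree $k$. Then $V \cap \cR_H^n$ is covered by at most
\[
	\exp\big( C(n, \delta) \, (k \log H)^{6^n} \big)
\]
special subvarieties contained in $V$, where $C(n,\delta)$ depends only on $n$ and $\delta$.
\end{theorem}

\begin{proof}
We follow the induction in the proof of Theorem~\ref{Thm.MM}. The case $n = 0$ is trivial, so let $n \geq 1$ and put $u = k \log H \geq 1$. With $\varepsilon$ as in \eqref{Eq.Sigma}, the number $D$ of Corollary~\ref{Cor.Small_height}\eqref{Cor.Small_height2} satisfies
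\[
	D \leq C_2 \, k^2 \log(kH) \leq C_2 \, u^3, \qquad C_2 = C_2(n, \delta) .
\]
The set $\Sigma$ in \eqref{Eq.Sigma} has at most $1 + e^{4D^2}$ elements. Each slice $V_{i,s}$ is defined in degree $\delta$ over a number field of degree $k' \leq kD$, and so $k' \log H \leq C_2 u^4$. By induction, the number of special subvarieties that we need is at most
\[
	N_1 + n \big(1 + \exp(4 C_2^2 u^6)\big) \exp\big( C(n-1, \delta) (C_2 u^4)^{6^{n-1}} \big) .
\]
Since $6 \leq 6^n$ and $4 \cdot 6^{n-1} \leq 6^n$, this is at most $\exp(C(n,\delta) u^{6^n})$ for a suitable constant $C(n, \delta)$.
\end{proof}

\section{A variation and two applications}

\begin{notation}
In this section $\bH$ is a sequence with $H_j^{1/j} \to 1$, and $\cS = \cS(\bH)$. We write $\cS^{\pm 1}$ for the set of non-zero elements of $\cS$ together with their inverses.
\end{notation}

\subsection{A theorem of Mordell--Lang type}

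Bary-Soroker and Kadets observe, using trinomials, that the analogue of the Mordell--Lang theorem can fail for the group generated by their sets \cite[\S1]{BK}. The same device works here.

\begin{example}
\label{Exa.Trinomials}
For $m \geq 2$ let $\alpha_m > 1$ be the positive root of $x^m - x - 1$. Then $\alpha_m \in \cS_1$, and the infinitely many points $(\alpha_m, \alpha_m^m)$ lie on the line $y = x + 1$, which is not a coset.
\end{example}

The analogue does hold once the number of factors is bounded.

\begin{theorem}
\label{Thm.ML}
Let $\Gamma \subseteq \Qbar^{\,*}$ be a subgroup of finite rank, let $\ell \geq 1$, and let
\[
	\mathcal{P} = \{ \gamma s_1 \cdots s_\ell : \gamma \in \Gamma, \ s_1, \ldots, s_\ell \in \cS^{\pm 1} \} .
\]
Then the closure in $\Gm^n$ of any subset $X \subseteq \mathcal{P}^n$ is a finite union of cosets.
\end{theorem}

Here the role of Theorem~\ref{Thm.Bogomolov} is taken by the following theorem of Poonen \cite{Poonen}; see also \cite{Evertse}.

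\begin{theorem}
\label{Thm.Poonen}
Let $\Lambda \subseteq \Gm^r(\Qbar)$ be a subgroup of finite rank, and let $Z \subseteq \Gm^r$ be an irreducible subvariety defined over $\Qbar$ that is not a coset. Then there is $\varepsilon > 0$ such that the points of $Z$ of the form $\lambda z$, with $\lambda \in \Lambda$ and $h(z) < \varepsilon$, are not dense in $Z$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm.ML}]
Let $\mu \colon (\Gm^n)^{\ell+1} \to \Gm^n$ be the multiplication map. Choose a subset $Y \subseteq \Gamma^n \times (\cS^{\pm 1})^{\ell n}$ with $\mu(Y) = X$. The image of a coset under $\mu$ is a coset, and in particular it is closed. So it suffices to show that every irreducible component $Z$ of $\overline{Y}$ is a coset.

The set $Y \cap Z$ is dense in $Z$, and hence $Z$ is defined over $\Qbar$. Let $\Gamma'$ be generated by $\Gamma$ and the values of the coordinates that are constant on $Z$. Then $\Lambda = (\Gamma')^{(\ell+1)n}$ has finite rank. Let $J$ index those among the last $\ell n$ coordinates that are non-constant on $Z$.

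Let $\varepsilon > 0$. By Corollary~\ref{Cor.Small_height}\eqref{Cor.Small_height1}, only finitely many elements of $\cS^{\pm 1}$ have height at least $\varepsilon/(\ell n)$. The points of $Z$ whose $j$-th coordinate takes one of these values for some $j \in J$ form a proper closed subset of $Z$. The other points of $Y \cap Z$ are still dense in $Z$, and each of them has the form $\lambda z$ with $\lambda \in \Lambda$ and $h(z) < \varepsilon$. As $\varepsilon$ was arbitrary, Theorem~\ref{Thm.Poonen} shows that $Z$ is a coset.
\end{proof}

\subsection{Parry numbers}

A real number $\beta > 1$ is a \emph{Parry number} if the orbit of $1$ under the map $t \mapsto \beta t - \lfloor \beta t \rfloor$ is finite.

\begin{corollary}
Let $Z \subseteq \Aff^2$ be an irreducible curve that contains an infinite bounded set of pairs of Parry numbers. Then $Z$ is a horizontal line, a vertical line, or a curve $x^a = y^b$ with coprime positive integers $a$ and $b$.
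\end{corollary}

\begin{proof}
The $m$-th point of the orbit of $1$ is $P_m(\beta)$, where $P_m = x^m - d_1 x^{m-1} - \cdots - d_m$ with integers $0 \leq d_j \leq \beta$. A Parry number $\beta$ is therefore a root of $P_m - P_{m'}$ for some $m' < m$. This polynomial is monic, and its coefficients have absolute value at most $\beta + 1$. So the given pairs lie in $\cS_H^2$ for some $H$, and $Z$ is special by Theorem~\ref{Thm.MM}.

If $Z$ is neither horizontal nor vertical, then it is the closure of a curve $x^a y^{-b} = \zeta$, with $a > 0$ and $b$ coprime and $\zeta$ a root of unity. It contains a point whose coordinates are real and larger than $1$. This forces $\zeta = 1$ and $b > 0$.
\end{proof}

Boundedness is necessary, since every integer $\beta \geq 2$ is a Parry number.

\subsection{Conjugacy classes}

H.~Schmidt and van Santen \cite{SvS} describe closures of sets of torsion elements of an algebraic group up to conjugation. In the reductive case they pass to a maximal torus through the quotient by conjugation. The same reduction carries Theorem~\ref{Thm.MM} over to matrices with eigenvalues in $\cS$.

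\begin{corollary}
Let $G \subseteq \GL_N(\CC)$ be a connected reductive group, let $T \subseteq G$ be a maximal torus, and let $\pi \colon G \to G \aquot G$ be the categorical quotient by conjugation. Let $X \subseteq G$ be a set of matrices all of whose eigenvalues lie in $\cS$. Then there are cosets $B_1, \ldots, B_r \subseteq T$ with
\[
	\overline{\pi(X)} = \pi(B_1) \cup \cdots \cup \pi(B_r) .
\]
\end{corollary}

\begin{proof}
We use two standard facts, see \cite[\S2.2]{SvS}. The restriction $\pi|_T$ is a finite morphism. The semisimple part of every $g \in G$ is conjugate to an element $t \in T$, and then $\pi(g) = \pi(t)$.

After a change of basis, $T$ is a subtorus of the diagonal torus $\Gm^N$. By the second fact there is a subset $Y \subseteq T \cap \cS^N$ with $\pi(Y) = \pi(X)$. A special subvariety of $\Aff^N$ either misses $\Gm^N$ or meets it in a coset. So by Theorem~\ref{Thm.MM}, the closure of $Y$ in $T$ is a finite union of cosets $B_i$. Since $\pi|_T$ is closed, it maps this union onto $\overline{\pi(X)}$.
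\end{proof}

\end{document}
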